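\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbf{E}}

\title{Short Proofs for Non-Adaptive Contention Resolution\\ in Asynchronous Shared Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a shared channel, $k$ anonymous stations wake up at times chosen by an adversary, and each needs one round in which it transmits alone. De Marco, Kowalski and Stachowiak showed that the latency of non-adaptive algorithms depends on whether $k$ is known. If it is, latency $O(k)$ is achievable with high probability. If it is not, latency $o(k\log k/(\log\log k)^2)$ is impossible, even when a station may correlate its transmissions arbitrarily.

We give short, self-contained proofs of both halves of this separation. The lower bound uses a single random instance, built from one elementary observation about monotone sequences. It also gives more: latency $o(k\log k/\log\log k)$ is impossible. The upper bound, for the original algorithm, follows from one lemma and a union bound, which also show that the algorithm makes only $O(k)$ transmissions.
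\end{abstract}

\section{Introduction}

A shared channel carries one message at a time, so the stations using it must find a way to take turns. How much does it help them to know how many they are? De Marco, Kowalski and Stachowiak~\cite{DKS}, extending~\cite{DS}, proved that for non-adaptive stations without a common clock this knowledge makes the difference between linear and superlinear latency. Our aim is a simple proof of this separation. We first recall their model.

\paragraph{Stations and communication.}
There are $k$ identical stations, each with one packet and private randomness. Time is divided into rounds. A transmission \emph{succeeds} if no other station transmits in the same round. Its sender then receives an acknowledgement and switches off. There is no other feedback. A station is \emph{active} from its wake-up until it switches off.

\paragraph{Algorithms.}
A station wakes up in round $0$ of its local clock and has no other clock. A \emph{non-adaptive algorithm} is a probability distribution on sets of positive integers, called \emph{schedules}. Each station independently draws a schedule and transmits in those local rounds until it succeeds. The algorithm is \emph{memoryless} if different rounds enter the schedule independently. It \emph{does not know $k$} if the same distribution is used for all $k$.

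\paragraph{Adversaries.}
An \emph{oblivious} adversary fixes an \emph{instance}, that is, a list of wake-up times, before the execution. An \emph{adaptive} adversary chooses wake-ups online, seeing the past but not future coin tosses.

\paragraph{Metrics.}
The \emph{latency} is the largest number of rounds between the wake-up of a station and its success. The \emph{energy} is the total number of transmissions. A bound holds \emph{with high probability} (whp) if, for any prescribed $\eta>0$, the constants of the algorithm can be set so that the bound fails with probability at most $k^{-\eta}$.

\subsection{Previous work and our contribution}

The separation consists of Theorems~3.1 and~4.1 of~\cite{DKS}. The first gives latency $O(k)$ whp for known $k$, against an adaptive adversary. The second excludes latency $o(k\log k/(\log\log k)^2)$ whp for unknown $k$, against an oblivious adversary.

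Cai, Chen, Du, Kopelowitz, Pettie and Plosk~\cite{CCD} recently excluded latency $o(k\log^2k/\log\log k)$ for memoryless algorithms, which is tight. Their proof has four layers, the first two being the argument of~\cite{DS,DKS}. Their theorem does not cover correlated schedules, such as choosing one random round from each of a sequence of intervals. For general schedules we know of no earlier proof other than that of~\cite{DS,DKS}.

\paragraph{Our contribution.}
We prove both halves of the separation from first principles, with the same adversaries and the same generality as in~\cite{DKS}. Two bounds improve along the way (Table~\ref{tab}). That paper also gives two algorithms for unknown $k$, one adaptive and one non-adaptive, which we do not revisit.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & \cite{DKS} & this paper\\
\midrule
$k$ known, latency & $O(k)$ & $O(k)$ \ (Theorem~\ref{t:upper})\\
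$k$ known, energy & $O(k\log k)$ & $O(k)$ \ (Corollary~\ref{c:energy})\\
$k$ unknown, excluded latency & $o(k\log k/(\log\log k)^2)$ & $o(k\log k/\log\log k)$ \ (Theorem~\ref{t:lower})\\
\bottomrule
\end{tabular}
\caption{High-probability bounds for non-adaptive algorithms.}\label{tab}
\end{table}

\paragraph{Our approach.}
For the lower bound we borrow the two ways of causing collisions used in~\cite{DS,DKS}. Logarithmically many expected transmitters per round jam the channel completely. Moreover, a few given transmissions are all hit by the first transmissions of random newcomers with non-negligible probability.

In~\cite{DKS} these ideas are combined through six lemmas. One assumes a fast algorithm and builds instances that force it to transmit often. A telescoping sum over many values of $k$ then gives a lower bound on $s(t)$, the expected number of transmissions scheduled in the first $t$ local rounds. A final two-phase instance exploits that bound.

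We need no growth estimate for $s$, no auxiliary instances and no assumed latency function. Waking stations at a rate proportional to $1/s(t)$ jams the channel whatever $s$ is. We cut time into explicit windows of \emph{finite total length}, so that some window must contain few transmissions. We jam up to the first such window and let newcomers handle that window. The underlying feedback, in which more transmissions make jamming cheaper and longer jams force more transmissions, also drives the last layer of~\cite{CCD}. To our knowledge the wake-up distribution and the choice of windows are new.

For the upper bound, the five lemmas of~\cite{DKS} control the contention at each time separately, by following a set of stations through successive halvings. We count instead the stations that \emph{ever} reach each level of the algorithm. This controls all rounds at once.

\subsection{Related works}
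Deterministic non-adaptive algorithms are studied in~\cite{DKSdet}. Stations that listen to the channel and adapt can achieve constant throughput without collision detection~\cite{BKKP}.

\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes notation. Sections~\ref{s:upper} and~\ref{s:lower} prove the upper and the lower bound, and can be read independently. Section~\ref{s:open} describes the remaining gap.

\section{Technical preliminaries}\label{s:prelim}

We write $\log$ for the binary logarithm. Rounds are numbered $0,1,2,\dots$ by a reference clock that the stations cannot see. Following~\cite{DKS}, let $p(i)$ be the probability that a schedule contains $i$, and put
\[
s(t)=p(1)+\dots+p(t).
\]
A station woken in round $u$ is \emph{scheduled} in round $t$ if its schedule contains $t-u$. This event does not depend on the other stations. A scheduled station transmits unless it has already succeeded.

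For a memoryless algorithm, $q_v[t]$ denotes the transmission probability of an active station $v$ in round $t$, and $\sigma[t]$ is the sum of $q_v[t]$ over all active stations. Both are determined before the coins of round $t$ are tossed.

\section{Linear latency for known contention}\label{s:upper}

Suppose the stations know an upper bound $k\ge2$ on their number. Let $c$ be a positive integer and $h=\lceil\log\log k\rceil$, so that $\log k\le 2^h\le\min\{k,2\log k\}$. The following is the algorithm \texttt{NonAdaptiveWithK} of~\cite{DKS}, with rounding made explicit.

\begin{quote}
Go through \emph{levels} $l=0,1,\dots,h$. Level $l<h$ lasts $\lceil ck/2^l\rceil$ rounds, and level $h$ lasts $ck$ rounds. In each round of level $l$, transmit independently with probability $2^l/(2k)$.
\end{quote}

All these probabilities are at most $1/2$, and the levels together last at most $4ck$ rounds.

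\begin{theorem}\label{t:upper}
For every $\eta>0$, every sufficiently large constant $c$ and all $k\ge 2$, the algorithm has latency at most $4ck$ with probability at least $1-k^{-\eta}$, against any adaptive adversary.
\end{theorem}

We will show that at most $k/4^l$ stations ever reach level $l$. Since the probabilities only double from one level to the next, this keeps $\sigma[t]$ below $1$ throughout.

For the analysis, number the stations in order of wake-up. Let $\tau$ be the first round with $\sigma[\tau]>1$, or $\tau=\infty$ if there is none. A station \emph{outlasts} level $l$ if it completes that level, without success, before round $\tau$. Let $W_l$ be the sum of the transmission probabilities over all rounds of levels $0,\dots,l$. Then $W_{l-1}\ge cl/2$ for $1\le l\le h$, and $W_h\ge(c/2)\log k$.

\begin{lemma}\label{l:outlast}
For any fixed set $V\subseteq\{1,\dots,k\}$ and any level $l$, the probability that all stations of $V$ outlast level $l$ is at most $e^{-|V|W_l/4}$.
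\end{lemma}

\begin{proof}
For $t<\tau$, let $V_t$ consist of the stations of $V$ that are active and in one of the levels $0,\dots,l$ in round $t$. For $t\ge\tau$, let $V_t=\emptyset$. Put $x_t=\sum_{v\in V_t}q_v[t]$. Condition on the history before the coin tosses of round $t$, which determines $V_t$ and $x_t$. Since $1-q\ge4^{-q}$ for $0\le q\le 1/2$, each $v\in V_t$ succeeds with probability
\[
q_v[t]\prod_{w\ne v}(1-q_w[t])\ \ge\ q_v[t]\,4^{-\sigma[t]}\ \ge\ q_v[t]/4 .
\]
These successes are disjoint events, so none occurs with probability at most $1-x_t/4\le e^{-x_t/4}$.

Let $M_t=0$ if, for some $u\le t$, a station of $V_u$ succeeded in round $u$, and let $M_t=e^{(x_1+\dots+x_t)/4}$ otherwise. We have just shown that $\E M_t\le\E M_{t-1}$, hence $\E M_t\le1$. If all of $V$ have outlasted level $l$ by round $t$, then $M_t=e^{|V|W_l/4}$. Apply Markov's inequality and let $t\to\infty$.
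\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:upper}]
Let $c\ge40$, so that $4e\le e^{c/16}$. Fix $1\le l\le h$ and put $m=\lceil k/4^l\rceil\ge k/(4\log^2k)$. By Lemma~\ref{l:outlast}, the probability that some $m$ stations outlast level $l-1$ is at most
\[
\binom km e^{-clm/8}\ \le\ \bigl(e\,4^l e^{-cl/8}\bigr)^m\ \le\ e^{-cm/16}.
\]
By the same lemma, a given station outlasts level $h$ with probability at most $k^{-c/8}$. As $(\log^3 k)/k$ is bounded, both bounds are at most $k^{-\eta-2}$ for all $k\ge2$ once $c$ is large enough. So with probability at least $1-k^{-\eta}$ none of these $h+k\le k^2$ events occurs. Call such an execution \emph{good}.

Suppose that $\tau<\infty$ in a good execution. Every station active in a level $l\ge1$ in round $\tau$ has outlasted level $l-1$, so there are fewer than $k/4^l$ of them. Therefore
\[
\sigma[\tau]\ \le\ \sum_{l=0}^h\frac{k}{4^l}\cdot\frac{2^l}{2k}\ <\ 1,
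\]
a contradiction. Thus $\tau=\infty$. Since no station outlasts level $h$, every station succeeds.
\end{proof}

The same count bounds the energy.

\begin{corollary}\label{c:energy}
The algorithm makes $O(k)$ transmissions whp, against any adaptive adversary.
\end{corollary}

\begin{proof}
In a good execution at most $k/4^l$ stations enter level $l$, and each stays there for at most $ck$ rounds. Hence $\sum_t\sigma[t]\le\sum_l (k/4^l)\,c2^{l-1}\le ck$. Let $N_t$ count the transmissions up to round $t$. A coin with bias $q$ multiplies $2^{N_t}$ by $1+q\le e^q$ on average, so $\E\bigl[2^{N_t}e^{-\sigma[1]-\dots-\sigma[t]}\bigr]\le1$. By Markov's inequality and $t\to\infty$, the probability of a good execution with at least $3ck$ transmissions is at most $(e/8)^{ck}$.
\end{proof}

\section{A lower bound for unknown contention}\label{s:lower}

In this section the distribution of the schedule is arbitrary.

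\begin{theorem}\label{t:lower}
Fix $\eta>0$ and a non-adaptive algorithm that does not know $k$. For every sufficiently large integer $n$ there are $k\in[\sqrt n,n^2]$ and an instance with $k$ stations on which, with probability greater than $k^{-\eta}$, the latency exceeds
\[
\frac{\eta}{1000}\cdot\frac{k\ln k}{\ln\ln k}.
\]
In particular, no such algorithm has latency $o(k\log k/\log\log k)$ whp, even against an oblivious adversary.
\end{theorem}

We may assume $p(1)>0$. Indeed, if all $p(i)$ vanish, the theorem is trivial. Otherwise delete the initial local rounds with $p(i)=0$. This moves all transmissions earlier by the same amount and can only reduce the latency. From now on $n$ is sufficiently large in terms of $\eta$ and $p(1)$, and
\[
\Delta=\Bigl\lfloor\frac{\eta\ln n}{16\ln\ln n}\Bigr\rfloor,
\qquad
H(a)=\sum_{t=1}^{a}\frac1{s(t)} .
\]

The goal is to delay one station for $T$ rounds, for some $T\in[n,n^2]$, using $O(T/\Delta)$ others. The first lemma says that jamming the first $a$ rounds costs $O(H(a)\ln n)$ stations.

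\begin{lemma}\label{l:jam}
Let $0\le a\le n^2$ and $m\ge6H(a)\ln n$ be integers. One can wake $m$ stations at random times, independent of the schedules, so that with probability at least $1/2$ at least two of them are scheduled in each of the rounds $1,\dots,a$.
\end{lemma}

\begin{proof}
If $a=0$, any times will do. Otherwise write $H=H(a)$ and wake each station independently, in round $u\in\{0,\dots,a-1\}$ with probability $1/(H\,s(u+1))$. As $s$ is non-decreasing, a station is scheduled in round $t\in\{1,\dots,a\}$ with probability
\[
\sum_{u=0}^{t-1}\frac{p(t-u)}{H\,s(u+1)}\ \ge\ \sum_{u=0}^{t-1}\frac{p(t-u)}{H\,s(t)}\ =\ \frac1H .
\]
Different stations are independent, so the number $Z$ of stations scheduled in round $t$ satisfies
\[
\Pr(Z\le1)\ \le\ 2\,\E\,2^{-Z}\ \le\ 2\Bigl(1-\frac1{2H}\Bigr)^m\ \le\ 2n^{-3}.
\]
A union bound over $t$ gives failure probability at most $2/n\le 1/2$.
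\end{proof}

The second lemma finds a prefix that is cheap to jam and is followed by an interval with few transmissions. It uses only that $s$ is positive and non-decreasing.

\begin{lemma}\label{l:window}
There are integers $0\le a\le T$ with $n\le T\le n^2$ such that
\[
s(T)-s(a)<\Delta
\qquad\text{and}\qquad
H(a)\le\frac{4T}{\Delta\ln n}.
\]
\end{lemma}

\begin{proof}
Put $B=(\Delta\ln n)/2$, $b_0=p(1)$, and $b_i=i\Delta$ for $i\ge1$. Starting from round $1$, lay out consecutive windows $0,1,2,\dots$ of lengths
\[
L_0=n,\qquad L_{i+1}=\lfloor BL_i/b_i\rfloor .
\]
By induction $L_{i+1}\le \frac{Bn}{p(1)}\cdot\frac{(B/\Delta)^i}{i!}$. Since $e^{B/\Delta}=\sqrt n$, the total length of all windows is at most $n+Bn^{3/2}/p(1)\le n^2$. In particular, the windows are eventually empty. So there is a first window $(a,T]$, possibly empty, with $s(T)-s(a)<\Delta$. Let $j$ be its index. Then $n\le T=L_0+\dots+L_j\le n^2$.

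Each earlier window increases $s$ by at least $\Delta$. Hence $s(t)\ge b_i$ throughout window $i$ for every $i<j$. These windows are also non-empty, so $j\le T$. Consequently
\[
H(a)\ \le\ \sum_{i<j}\frac{L_i}{b_i}\ \le\ \sum_{i<j}\frac{L_{i+1}+1}{B}\ \le\ \frac{2T}{B}. \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:lower}]
Take $a$ and $T$ from Lemma~\ref{l:window}. Making all random choices independently, wake
\begin{itemize}
\item one station $v$ in round $0$;
\item $\lceil24T/\Delta\rceil\ge6H(a)\ln n$ \emph{jammers}, as in Lemma~\ref{l:jam};
\item $2\Delta$ groups of $\lceil T/\Delta^2\rceil$ \emph{newcomers}, each newcomer in a uniformly random round of $\{0,\dots,T-1\}$.
\end{itemize}
The number $k$ of stations is not random, and $T/\Delta\le k\le27T/\Delta$. In particular $\sqrt n\le k\le n^2$. Moreover $\Delta\ge\frac{\eta\ln n}{18\ln\ln n}\ge\frac{\eta\ln k}{36\ln\ln k}$, so
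\[
T\ \ge\ \frac{k\Delta}{27}\ \ge\ \frac{\eta}{1000}\cdot\frac{k\ln k}{\ln\ln k}.
\]
It remains to bound from below the probability that $v$ has no success by round $T$.

\emph{Rounds $1,\dots,a$.} Let $J$ be the event that at least two jammers are scheduled in each of these rounds. Then $\Pr(J)\ge1/2$. On $J$ no station succeeds in these rounds: in the round of the first success nobody would yet have switched off, so two jammers would transmit.

\emph{Rounds $a+1,\dots,T$.} Let $R$ be the set of these rounds in which $v$ is scheduled. Since $\E|R|=s(T)-s(a)<\Delta$, Markov's inequality gives $|R|\le2\Delta$ with probability at least $1/2$. Condition on such a set $R$, and assign a different group of newcomers to each of its rounds.

Say that a newcomer \emph{hits} round $t$ if it wakes in round $t-1$ and its schedule contains $1$. It then certainly transmits in round $t$, as it has had no earlier chance to succeed. Each newcomer hits $t\in R$ with probability $p(1)/T$. So some member of the group assigned to $t$ hits it with probability at least
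\[
1-e^{-p(1)/\Delta^2}\ \ge\ \frac{p(1)}{2\Delta^2}\ \ge\ \frac1{\ln^2n},
\]
where we used $\Delta=o(\ln n)$. The groups are independent. Hence the event $K$ that every round of $R$ is hit has unconditional probability
\[
\Pr(K)\ \ge\ \tfrac12(\ln n)^{-4\Delta}\ \ge\ \tfrac12\,n^{-\eta/4}.
\]

The events $J$ and $K$ depend on the wake-up times and schedules of disjoint sets of stations, so they are independent. When both occur, $v$ has no success by round $T$. This happens with probability at least $\frac14n^{-\eta/4}>n^{-\eta/2}\ge k^{-\eta}$. Finally, the wake-up times are independent of the schedules, so some fixed choice of them gives at least the same probability. That choice is the required instance.
\end{proof}

\section{Discussion and open problems}\label{s:open}

For unknown $k$ and general schedules, a factor of $\log k$ remains between Theorem~\ref{t:lower} and the $O(k\log^2k/\log\log k)$ algorithm of~\cite{DKS}. Lemma~\ref{l:jam} is simple because it prevents every success, at the price of $\Theta(\log k)$ expected transmitters per round. For memoryless algorithms, the proof in~\cite{CCD} manages with about $\log\log k$ by tolerating occasional successes and controlling their effect. We do not know whether this can be done for arbitrary schedules, or whether correlated transmissions allow a faster algorithm.

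\end{document}
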